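\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Kalg}{K^{\mathrm{alg}}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}

\begin{document}

\title{A short proof of the local stable resolution of cusps}
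\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Wewers: over a complete
discretely valued field, a smoothing of an ordinary plane cusp is stably
resolved by one weighted blow-up with weights $(1,2,3)$, after a finite
separable extension and an affine change of coordinates. We obtain the
coordinates by solving three equations in three unknowns. Over the residue
field these equations have an isolated solution, which lifts by a dimension
count. The proof works in every characteristic and uses neither rigid
analysis nor any form of the stable reduction theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This note concerns the main theorem of \cite{Wewers}. According to that
theorem, a single weighted blow-up replaces a cusp on the special fiber of a
plane curve model by a stable tail of genus one, provided that the ground field
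and the coordinates are well chosen. The result is the local ingredient in the
computation of stable reduction of plane quartics in \cite{SSW}. Its difficulty
lies in the choice of the coordinates, above all in residue characteristic $2$
and $3$. We show that a dimension count suffices to produce them.

\subsection{Stable resolution of a cusp} \label{subsec:setting}

Throughout, $K$ is a complete discretely valued field with valuation $v$,
valuation ring $\OO_K$ and uniformizer $\pi$. Its residue field $k$ is
algebraically closed, of characteristic $p\geq 0$. We consider an integral
model
\[
   \X_0=V(f)\subset\AA^2_{\OO_K},\qquad
   f=\sum a_{i,j}x^iy^j\in\OO_K[x,y]\ \text{ primitive},
\]
and a closed point $P$ of its special fiber which is a cusp, so that
$\widehat{\OO}_{\X_{0,s},P}\cong k[[\tau^2,\tau^3]]$. We suppose that $P$ has a
normal neighborhood in $\X_0$ which is smooth over $\OO_K$ outside $P$.

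Let $\X\to\X_0$ be a modification which is an isomorphism outside $P$, with
exceptional curve $E\subset\X_s$. As in \cite[\S 1.1]{Wewers}, we call it a
\emph{stable resolution} at $P$ if $E$ and the strict transform of $\X_{0,s}$
cross transversely at smooth points, and if $E$ is stably marked by these
points. For $E$ irreducible of arithmetic genus one with one marked point, the
last condition says that $E$ is \emph{semistable}, that is, reduced with at
worst nodes.

\subsection{The theorem} \label{subsec:theorem}

Give $x$ and $y$ the weights $2$ and $3$. Affine coordinates $(x,y)$ over
$\OO_K$ are \emph{admissible} if $P$ is the origin of $\AA^2_k$ and, once $f$
has been multiplied by a suitable unit,
\begin{equation} \label{eq:admissible}
   \bar f=y^2-x^3+(\text{terms of weight}>6).
\end{equation}
There are five monomials $x^iy^j$ of weight less than $6$. We index their
coefficients by $d=6-2i-3j\in D:=\{1,2,3,4,6\}$, so that
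$a_1,a_2,a_3,a_4,a_6$ are the coefficients of $xy,\,x^2,\,y,\,x,\,1$ in $f$.
Put
\[
   t_{\max}(x,y):=\min_{d\in D}\frac{v(a_d)}{d}.
\]
For $\Pi\neq0$, the equality $v(\Pi)=t_{\max}(x,y)$ holds if and only if the
five elements $a_d/\Pi^d$ are integral and at least one of them is a unit.

Given $0\neq\Pi\in\pi\OO_K$ and $\ell\in\ZZ$, let $\af_\ell\subset\OO_K[x,y]$
be the ideal generated by the monomials $\Pi^nx^iy^j$ with $n+2i+3j\geq\ell$.
The \emph{weighted blow-up} of $(\Pi,x,y)$ with weights $(1,2,3)$ is the
schematic closure $\X$ of the generic fiber of $\X_0$ in
\[
   \Pc:=\Proj\bigoplus_{\ell\geq0}\af_\ell T^\ell .
\]

\begin{theorem}[{\cite[Theorem 1.1]{Wewers}}] \label{thm:main}
Over a suitable finite separable extension of $K$ there are admissible
coordinates $(x,y)$ and an element $\Pi\neq 0$ with $v(\Pi)=t_{\max}(x,y)$ for
which the weighted blow-up $\X\to\X_0$ of $(\Pi,x,y)$ is a stable resolution at
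$P$.

Its exceptional curve $\Xb_1$ is irreducible, semistable and of arithmetic
genus one. It is the Weierstrass cubic
\begin{equation} \label{eq:cubic}
   y^2-x^3+b_1xy+b_2x^2+b_3y+b_4x+b_6=0,
\end{equation}
where $b_d\in k$ is the residue class of $a_d/\Pi^d$. The curve $\Xb_1$ and the
strict transform $\Xb_0$ of $\X_{0,s}$ have exactly one point in common, an
ordinary node of thickness $t_{\max}(x,y)$.
\end{theorem}

We look for a substitution
\begin{equation} \label{eq:substitution}
   x\leftarrow x+\alpha,\qquad y\leftarrow y+\gamma x+\beta
\end{equation}
which makes three prescribed coefficients $a_d$ vanish. For the standard cusp
$y^2-x^3$ over $k$, only the identity does so (Lemma~\ref{lem:key}). We use
this observation twice. It implies that the three equations for
$\alpha,\beta,\gamma$ have an isolated solution modulo $\pi$, and hence a
solution over a finite extension of $K$. It also implies that the cubic
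\eqref{eq:cubic} attached to such a solution has no cusp. A small perturbation
then makes the extension separable without changing the cubic.

\subsection{Relation with Wewers' proof, and earlier work}

The abstract existence of a stable resolution is a consequence of the stable
modification theorem \cite{Temkin}. In residue characteristic zero, explicit
local stable reduction was studied by Hassett \cite{Hassett} and Hartl
\cite{Hartl}. The only earlier proof of Theorem~\ref{thm:main} that we know is
the original one. There, $t_{\max}$ is shown to attain a maximum by means of a
rigid analytic maximum principle from \cite{SternWewers}, and a maximizing
coordinate system is shown to give a semistable cubic \cite[\S 4]{Wewers}. A
separable extension is supplied by \cite[Corollary 5.5]{Wewers}.

The three equations, and the facts that exact and good approximate solutions
give a semistable cubic, are due to Wewers
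\cite[Proposition 2.7 and \S 5.1]{Wewers}. He deduces their solvability from
the resolution already constructed, using its uniqueness, an \'etaleness
computation and Hensel's lemma. Our contribution is to solve the equations
directly. This removes those steps together with the whole maximization
argument. We do not treat the further results of \cite{Wewers} on the minimal
field of definition and on the implementation.

The tools we use are standard. The three equations imitate the classical proof
of potential semistability of elliptic curves through the Legendre and Deuring
forms \cite[\S VII.5 and Appendix A]{Silverman}. Reading off an isolated zero
from weighted initial forms is familiar from semi-quasihomogeneous maps
\cite[\S 12]{AGV}, and lifting it is an instance of conservation of number. We
describe the blow-up by its extended Rees algebra, as do W{\l}odarczyk
\cite{Wlodarczyk} and Quek--Rydh \cite{QuekRydh}. This condenses the chart
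computations of \cite[\S 3]{Wewers} into one equation.

\subsection*{Structure of the paper}
Section~\ref{sec:cubics} contains the observation about the standard cusp and
the resulting criterion for semistability. Section~\ref{sec:blowup} determines
the special fiber of the weighted blow-up. In Section~\ref{sec:existence} we
find the coordinates and prove Theorem~\ref{thm:main}. No result of
\cite{Wewers}, \cite{SSW} or \cite{SternWewers} is used.

\subsection*{Conventions}
We fix an algebraic closure $\Kalg$ of $K$ and extend $v$ to it. We write
$\m\subset\Kalg$ for the set of elements of positive valuation, and
$\Ksep\subset\Kalg$ for the separable closure of $K$. A bar over an integral
element or polynomial denotes its reduction to $k$. A node with completed local
ring $\OO_K[[r,s]]/(rs-a)$ has \emph{thickness} $v(a)$.

\section{Weierstrass cubics} \label{sec:cubics}

In this section we work over $k$. For $b=(b_d)_{d\in D}$, let $W_b(x,y)$ be the
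left-hand side of \eqref{eq:cubic}. For $b\in k^5$, let $C_b\subset\PP^2_k$ be
the projective cubic defined by $W_b$. It meets the line at infinity in a
single point, where it is smooth. Since every component meets that line, $C_b$
is integral. As a plane cubic it has arithmetic genus one.

The substitution \eqref{eq:substitution} turns the standard cusp $y^2-x^3$ into
\begin{equation} \label{eq:moved_cusp}
   (y+\gamma x+\beta)^2-(x+\alpha)^3=W_{c(\alpha,\beta,\gamma)}(x,y),
\end{equation}
where
\[
   c_1=2\gamma,\quad c_2=\gamma^2-3\alpha,\quad c_3=2\beta,\quad
   c_4=2\beta\gamma-3\alpha^2,\quad c_6=\beta^2-\alpha^3 .
\]
Set
\[
   I:=\begin{cases}\{1,3,6\}, & p\neq2,\\ \{2,4,6\}, & p=2.\end{cases}
\]

\begin{lemma} \label{lem:key}
The origin is the only common zero in $k^3$ of the three polynomials $c_d$,
$d\in I$.
\end{lemma}

\begin{proof}
If $p\neq2$, the vanishing of $c_1,c_3,c_6$ gives in turn $\gamma=0$,
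$\beta=0$, $\alpha=0$. If $p=2$, the vanishing of $c_4,c_2,c_6$ gives in turn
$\alpha=0$, $\gamma=0$, $\beta=0$.
\end{proof}

\begin{corollary} \label{cor:semistable}
If $b\in k^5$ is nonzero and $b_d=0$ for all $d\in I$, then $C_b$ is
semistable.
\end{corollary}

\begin{proof}
Suppose that $(x_0,y_0)$ is a singular point of $C_b$ which is not a node. The
expansion of $W_b$ at this point has no constant or linear term, and its
quadratic part is a square. Thus, for some $\gamma\in k$,
\[
   W_b=\bigl(y-y_0+\gamma(x-x_0)\bigr)^2-(x-x_0)^3 .
\]
By \eqref{eq:moved_cusp} we have $b=c(g)$ for some $g\in k^3$.
Lemma~\ref{lem:key} gives $g=0$, and so $b=0$, a contradiction.
\end{proof}

\section{The weighted blow-up} \label{sec:blowup}

We now show that the exceptional curve of the weighted blow-up is one of the
cubics $C_b$, attached at a node. Only its semistability will depend on a good
choice of coordinates.

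\subsection{Admissible coordinates}

For completeness we first verify the normal form \eqref{eq:admissible}.

\begin{lemma} \label{lem:admissible}
Admissible coordinates exist over $\OO_K$.
\end{lemma}

\begin{proof}
The cotangent space of $k[[\tau^2,\tau^3]]$ has the basis $\tau^2,\tau^3$. So
there are affine coordinates on $\AA^2_k$, centered at $P$, which restrict to
$x=\tau^2+\cdots$ and $y=\tau^3+\cdots$ on the curve. Then
$x^iy^j=\tau^{2i+3j}+\cdots$. The monomials of weight less than $6$ have
distinct weights, so the relation $\bar f(x,y)=0$ forces their coefficients to
vanish, and the coefficients of $y^2$ and $x^3$ to be opposite. The latter are
nonzero because $P$ has multiplicity two. Now lift the coordinates to $\OO_K$
and rescale $f$.
\end{proof}

\subsection{Homogeneous coordinates on the ambient blow-up}

Fix admissible coordinates and $0\neq\Pi\in\pi\OO_K$. Consider the $\ZZ$-graded
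domain
\[
   R:=\bigoplus_{\ell\in\ZZ}\af_\ell T^\ell\subset\OO_K[x,y,T^{\pm1}],
\]
so that $\Pc=\Proj R_{\geq0}$. As an $\OO_K$-algebra, $R$ is generated by
\[
   r:=T^{-1},\qquad s:=\Pi T,\qquad \xi:=xT^2,\qquad \eta:=yT^3,
\]
of degrees $-1,1,2,3$. The monomials in these four generators which do not
involve both $r$ and $s$ are linearly independent. Therefore
\[
   R=\OO_K[r,s,\xi,\eta]/(rs-\Pi),\qquad x=r^2\xi,\quad y=r^3\eta .
\]

The ring $R_{\geq0}$ is generated over $\OO_K[x,y]$ by
$s,\xi,\eta,r\xi,r\eta,r^2\eta$, so $\Pc\to\AA^2_{\OO_K}$ is projective. This
map is an isomorphism outside $P$, where every $\af_\ell$ is the unit ideal.
Since $(r\xi)^2=x\xi$, $(r\eta)^3=y\eta^2$ and $(r^2\eta)^3=y^2\eta$, the
elements $s,\xi,\eta$ have no common zero on $\Pc$.

For $h\in R$ homogeneous of positive degree, the chart $h\neq0$ of $\Pc$ is
$\Spec R[1/h]_0$. If $R[1/h]$ has a unit $e$ of degree one, then
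$R[1/h]=R[1/h]_0[e^{\pm1}]$, and the chart is computed by setting $e=1$.

\subsection{The special fiber}

\begin{proposition} \label{prop:blowup}
Suppose that $a_d/\Pi^d\in\OO_K$ for all $d\in D$, and let $b\in k^5$ be the
vector of their residue classes.
\begin{enumerate}
\item
  The weighted blow-up $\X$ is flat over $\OO_K$. The map $\X\to\X_0$ is
  projective, and an isomorphism outside $P$.
\item
  The exceptional curve $\Xb_1$ meets the strict transform $\Xb_0$ in exactly
  one point $\tilde P$. It is a smooth point of both curves, and a node of
  $\X_s$ of thickness $v(\Pi)$.
\item
  The fiber $\X_s$ is reduced along $\Xb_1$, and $\Xb_1\cong C_b$.
\end{enumerate}
In particular, $\X\to\X_0$ is a stable resolution at $P$ if $C_b$ is
semistable.
\end{proposition}

\begin{proof}
Both $\X$ and $\X_0$ are the schematic closures of their generic fibers, so (i)
follows from the properties of $\Pc$ noted above.

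Writing $w=2i+3j$, we have
\[
   G:=fT^6=\sum_{w<6}\frac{a_{i,j}}{\Pi^{6-w}}\,s^{6-w}\xi^i\eta^j
          +\sum_{w\geq6}a_{i,j}\,r^{w-6}\xi^i\eta^j\ \in R,
\]
and
\begin{equation} \label{eq:G}
   G\equiv\eta^2-\xi^3 \pmod{\pi,r,s}.
\end{equation}
Thus $G$ is not a zero divisor in $R/\pi R=k[r,s,\xi,\eta]/(rs)$. If
$\pi h=Gh'$ in $R$, then $\pi$ divides $h'$, and so $G$ divides $h$. Hence
$R/(G)$ is flat over $\OO_K$, and $\X\subset\Pc$ is defined by $G=0$.

The points of $\X_s$ with $r=0$ lie over $P$. At a point of $\X_s$ with
$r\neq0$ we have $s=0$, so $(\xi,\eta)\neq(0,0)$ and $(x,y)\neq(0,0)$. It
follows that $\Xb_0$ lies in the locus $s=0$, and that the preimage of $P$ is
the support of
\[
   \Xb_1:=\X_s\cap\{r=0\}=\Proj k[s,\xi,\eta]/\bigl(\bar G(0,s,\xi,\eta)\bigr).
\]
On the chart $s\neq0$ we set $s=1$. Then $r=\Pi$, and both $\X_s$ and $\Xb_1$
become the affine cubic $W_b(\xi,\eta)=0$.

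By \eqref{eq:G}, the points of $\Xb_1$ with $s=0$ lie in the chart
$\xi\eta\neq0$. There $\eta/\xi$ is a unit of degree one, so we set
$\xi=\eta=:u$. This chart of $\X$ is
\[
   \Spec\OO_K[r,s,u^{\pm1}]/\bigl(rs-\Pi,\;G(r,s,u,u)\bigr),
\]
and $G(r,s,u,u)\equiv u^2(1-u)$ modulo $(\pi,r,s)$. So $\Xb_1$ has exactly one
point $\tilde P$ with $s=0$, given by $u=1$. As this root is simple, the
implicit function theorem eliminates $u$:
\[
   \widehat{\OO}_{\X,\tilde P}\cong\OO_K[[r,s]]/(rs-\Pi).
\]
The branch $r=0$ of $\X_s$ at $\tilde P$ is $\Xb_1$, so the other branch $s=0$
is $\Xb_0$. This proves (ii).

The two charts show that $\X_s$ is reduced along $\Xb_1$. Finally, $\Xb_1$ and
$C_b$ are projective curves obtained from the same integral affine curve by
adding one smooth point. They are therefore isomorphic, which proves (iii).
\end{proof}

\section{Existence of the stable resolution} \label{sec:existence}

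It remains to choose the coordinates and $\Pi$ so that $C_b$ is semistable.

\subsection{The rigidifying equations}

Fix admissible coordinates over $\OO_K$. Let
$A_1,A_2,A_3,A_4,A_6\in\OO_K[\alpha,\beta,\gamma]$ be the coefficients of
$xy,\,x^2,\,y,\,x,\,1$ in
\[
   f(x+\alpha,\;y+\gamma x+\beta).
\]
For a point $g\in\m^3$, the substitution \eqref{eq:substitution} with
$(\alpha,\beta,\gamma)=g$ does not change $\bar f$. So it gives admissible
coordinates over $K(g)$, in which $a_d$ is replaced by $A_d(g)\in\m$. We
consider the system
\begin{equation} \label{eq:system}
   A_d(\alpha,\beta,\gamma)=0,\qquad d\in I.
\end{equation}

\begin{lemma} \label{lem:sufficient}
Suppose that \eqref{eq:system} has a solution in $\m^3$. Then there are
$g\in(\m\cap\Ksep)^3$ and $0\neq\Pi\in\m\cap\Ksep$ such that the five elements
$A_d(g)/\Pi^d$ are integral, their residue vector $b\in k^5$ is nonzero, and
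$C_b$ is semistable.
\end{lemma}

\begin{lemma} \label{lem:solution}
The system \eqref{eq:system} has a solution in $\m^3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ and $\Pi$ as provided by the two lemmas. Replace $K$ by the finite
separable extension $K(g,\Pi)$, and pass to the admissible coordinates given by
$g$. The elements $a_d/\Pi^d$ are now integral and one of them is a unit, so
$v(\Pi)=t_{\max}(x,y)$. Since $C_b$ is semistable,
Proposition~\ref{prop:blowup} gives all assertions of the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sufficient}}

Let $g_0=(\alpha_0,\beta_0,\gamma_0)\in\m^3$ be a solution. If all five
$A_d(g_0)$ were zero, then $(\alpha_0,\beta_0)$ would be a singular point of
the geometric generic fiber of $\X_0$ which specializes to $P$. The smoothness
assumption of \S\ref{subsec:setting} excludes this. We may therefore choose
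$0\neq\Pi_0\in\m$ with
\[
   v(\Pi_0)=\min_{d\in D}\frac{v(A_d(g_0))}{d}.
\]
The elements $A_d(g_0)/\Pi_0^d$ are integral, and their residue vector $b$ is
nonzero. Moreover $b_d=0$ for $d\in I$, so $C_b$ is semistable by
Corollary~\ref{cor:semistable}.

By continuity, the elements $A_d(g)/\Pi^d$ are integral and have the same
residue vector $b$ for all $(g,\Pi)$ close enough to $(g_0,\Pi_0)$. So we only
need the well-known fact that $\m\cap\Ksep$ is dense in $\m$. To see this, let
$a\in\m\setminus\Ksep$. Then $K$ has characteristic $p>0$, and $a^q\in\Ksep$
for some power $q>1$ of $p$. For $n\geq1$, a root $z$ of the separable
polynomial $Z^q-\pi^nZ-a^q$ is integral and lies in $\Ksep$. It satisfies
$(z-a)^q=\pi^nz$, whence $v(z-a)\geq n\,v(\pi)/q$. Letting $n$ grow finishes
the proof. \qed

\subsection{Proof of Lemma~\ref{lem:solution}}

Besides the Nullstellensatz we use three textbook facts, in which $(S,\n)$
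denotes a noetherian local ring.
\begin{enumerate}[(a)]
\item
  Every ideal $J\subset S$ equals $\bigcap_m(J+\n^m)$
  \cite[Theorem 8.10]{Matsumura}.
\item
  If $h_1,\dots,h_n\in\n$, then $\dim S/(h_1,\dots,h_n)\geq\dim S-n$
  \cite[Theorem 13.6]{Matsumura}.
\item
  A $\pi$-adically separated $\OO_K$-module $M$ with $\dim_kM/\pi M<\infty$ is
  finitely generated \cite[Theorem 8.4]{Matsumura}.
\end{enumerate}
The constant term of $A_d$ is $a_d\in\pi\OO_K$, so
\[
   B:=\OO_K[[\alpha,\beta,\gamma]]/(A_d : d\in I)
\]
is a noetherian local ring. We claim that $\dim_kB/\pi B<\infty$.

Give $\alpha,\beta,\gamma$ the weights $2,3,1$. Then the substitution
\eqref{eq:substitution} preserves weights, and $c_d$ is homogeneous of weight
$d$. By \eqref{eq:admissible} and \eqref{eq:moved_cusp},
\begin{equation} \label{eq:initial}
   \bar A_d=c_d+(\text{terms of weight}>d).
\end{equation}
In $k[[\alpha,\beta,\gamma]]$, let $J:=(\bar A_d: d\in I)$, and let $F_n$ be
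the ideal generated by the monomials of weight at least $n$. By
Lemma~\ref{lem:key} and the Nullstellensatz, there is an $N$ such that every
monomial $\mu$ of weight $n\geq N$ can be written as $\sum_{d\in I}h_dc_d$,
with $h_d$ homogeneous of weight $n-d$. By \eqref{eq:initial}, the difference
$\mu-\sum_{d\in I} h_d\bar A_d$ lies in $F_{n+1}$. Thus $F_n\subset J+F_{n+1}$
for all $n\geq N$. Since $F_{3m}\subset(\alpha,\beta,\gamma)^m$, fact (a) gives
$F_N\subset J$. This proves the claim, and shows that $\alpha,\beta,\gamma$ are
nilpotent in $B/\pi B$.

By (b) we have $\dim B\geq4-3=1$, whereas $B/\pi B$ has Krull dimension zero.
So $\pi$ is not nilpotent in $B$. By (a) and (c), $B$ is a finite
$\OO_K$-module. Hence $B[1/\pi]$ is a nonzero finite $K$-algebra, and there is
a homomorphism of $\OO_K$-algebras $B\to\Kalg$. Its image is integral over
$\OO_K$. Each of $\alpha,\beta,\gamma$ has a power in $\pi B$, so their images
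lie in $\m$. These images solve \eqref{eq:system}. This completes the proof of
Lemma~\ref{lem:solution}, and with it the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of differentiable maps, Vol.~I},
Birkh\"auser, 1985.

\bibitem{Hartl}
U.~T. Hartl,
\emph{Semi-stable models for curves with cusps},
Math. Z. \textbf{243} (2003), 1--23.

\bibitem{Hassett}
B.~Hassett,
\emph{Local stable reduction of plane curve singularities},
J. Reine Angew. Math. \textbf{520} (2000), 169--194.

\bibitem{Matsumura}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge University Press, 1986.

\bibitem{QuekRydh}
M.~H. Quek and D.~Rydh,
\emph{Weighted blow-ups},
preprint, 2022.

\bibitem{SSW}
M.~Schwegele, K.~Stern and S.~Wewers,
\emph{Semistable reduction of smooth quartics},
arXiv:2606.13863, 2026.

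\bibitem{Silverman}
J.~H. Silverman,
\emph{The arithmetic of elliptic curves},
2nd ed., Springer, 2009.

\bibitem{SternWewers}
K.~Stern and S.~Wewers,
\emph{Models of hypersurfaces and Bruhat--Tits buildings},
arXiv:2501.02638, 2025.

\bibitem{Temkin}
M.~Temkin,
\emph{Stable modification of relative curves},
J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem{Wewers}
S.~Wewers,
\emph{Explicit local stable resolution of cusps},
arXiv:2606.13875, 2026.

\bibitem{Wlodarczyk}
J.~W{\l}odarczyk,
\emph{Functorial resolution by torus actions},
arXiv:2203.03090, 2022.

\end{thebibliography}

\end{document}
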